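# Four bases determine every pure state among all states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $d\ge3$ the least number of orthonormal bases that determine every pure state among all states, pure or mixed, is four. The best previous construction used five. For states of rank at most $r$ we show that $4r$ bases suffice, and that this is optimal when $d\ge16r^2$. We also construct $4r(d-r)$ vectors from whose intensities PhaseLift recovers every positive semidefinite matrix of rank at most $r$. For phase retrieval this lowers the known count from $5d-6$ to $4d-4$. The count is optimal when $d-r$ is a power of two, and always optimal up to $2r\log_2d$. The proofs adapt the argument by which Causin and Pirola bounded the kernel of the cup product on a Kähler manifold.

## 1. Introduction

Throughout, $r\ge1$, $d\ge2r+1$, and
$$D=4r(d-r).$$
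Let $\mathbb H_d$ be the real space of Hermitian $d\times d$ matrices, with inner product $\operatorname{tr}(AX)$.

A family $(A_i)$ in $\mathbb H_d$, or its span, is **strictly $r$-complete** if
$$X,Y\succeq0,\quad \operatorname{rank}X\le r,\quad \operatorname{tr}(A_iX)=\operatorname{tr}(A_iY)\ \text{ for all } i\qquad\Longrightarrow\qquad X=Y.$$
No rank condition is imposed on $Y$. When the span contains $I$, this says that the measurement determines every state of rank at most $r$ among all states. For $r=1$ the property is also called UDA. It is the property that allows reconstruction by a convex feasibility program.

We study four numbers.

- $b(d,r)$ is the least number of orthonormal bases whose rank-one projectors form a strictly $r$-complete family.
- $m(d,r)$ is the least dimension of a strictly $r$-complete subspace.
- $m_1(d,r)$ is the least size of a strictly $r$-complete rank-one POVM, that is, a family $(\psi_i\psi_i^*)$ with sum $I$.
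- $p(d,r)$ is the least number of vectors $\chi_i\in\mathbb C^d$ such that every $X\succeq0$ of rank at most $r$ is the unique minimizer of the PhaseLift program [CSV]
$$\text{minimize }\operatorname{tr}Y\quad\text{subject to}\quad Y\succeq0,\quad \chi_i^*Y\chi_i=\chi_i^*X\chi_i\ \text{ for all } i.\tag{1}$$

### Previous results

**Bases.** Four bases can distinguish pure states from other *pure* states [MV, J]. Three cannot when $d\ge3$. This is in [CHST15] for $d\ne4$, and Huang and Kim [HK] recently settled $d=4$.

For determination among *all* states, Carmeli, Heinosaari, Kech, Schultz and Toigo [CHKST] constructed five bases. Thus $4\le b(d,1)\le5$. Five is still the number quoted in [ZZZ] and [LOPT], and I know of no later improvement. For rank $r$, Baldwin, Deutsch and Kalev [BDK] gave a scheme with $4r+1$ bases.

**Outcomes.** To distinguish states of rank at most $r$ from one another, $D$ outcomes suffice [HMW]. For $r=1$, generic families of $4d-4$ vectors do so [CEHV].

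For strict completeness, Chen, Dawkins, Ji, Johnston, Kribs, Shultz and Zeng [Ch] proved
$$m(d,r)\le D+d-2r,$$
which is $5d-6$ for $r=1$. They left open whether this is optimal. Kech [K] gave explicit measurements of this size and proved $m_1(d,1),\,p(d,1)\le5d-6$.

The known lower bounds are $D$ minus a term logarithmic in $d$ [HMW, KVW]. In the language of Hermitian matrices, [CMP] shows that $m(d,1)\ge4d-3$ when $d=2^k+1$. So even the coefficient of $d$ in $m(d,r)$ was known only to lie between $4r$ and $4r+1$.

### New results

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and put
$$\nu=\nu(d,r)=\sum_{k=0}^{r-1}\bigl(\alpha(d-r+k)-\alpha(k)-1\bigr).$$
Subadditivity of $\alpha$ gives $\nu\le r(\alpha(d-r)-1)\le r\log_2d$. If $d-r$ is a power of two, then $\nu=0$, because $d-r>r$.

**Theorem 1.** For every $d\ge3$,
$$b(d,1)=4.$$
In general $b(d,r)\le4r$. Equality holds whenever $d-1>4r(r-1)+2\nu$, and in particular whenever $d\ge16r^2$.

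**Theorem 2.** For all $d\ge 2r+1$,
$$D+1-2\nu\ \le\ m(d,r)\ \le\ m_1(d,r)\ \le\ D+1,\qquad\qquad D-2\nu\ \le\ p(d,r)\ \le\ D.$$
If $d-r$ is a power of two, then $m(d,r)=m_1(d,r)=D+1$ and $p(d,r)=D$.

| Quantity | Previous upper bound | This paper | Optimal when |
|---|---|---|---|
| Bases, pure states | $5$ | $4$ | $d\ge3$ |
| Bases, rank $r$ | $4r+1$ | $4r$ | $d\ge16r^2$ |
| Outcomes, pure states | $5d-6$ | $4d-3$ | $d=2^k+1$ |
| Outcomes, rank $r$ | $D+d-2r$ | $D+1$, all of rank one | $d=2^k+r$ |
| PhaseLift vectors, $r=1$ | $5d-6$ | $4d-4$ | $d=2^k+1$ |

The upper bounds are the main contribution. The lower bound has the same order as the known ones. We prove it in a form that gives the stated equalities for every $r$.

### Method

Causin and Pirola [CP] view the real $(1,1)$-part of the kernel of a cup product as a linear space of Hermitian matrices. Given an element with few negative eigenvalues, they wedge it with the holomorphic forms that span its negative part. This removes the negative terms and leaves a sum of squares, whose integral cannot vanish. So every nonzero element of the kernel has many eigenvalues of each sign, and topology then bounds the dimension of the kernel.

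We use the positivity step as a *construction*, with polynomials in place of holomorphic forms and Wronskians in place of wedge products (Section 3). The integral is a single linear functional. This is why one measurement beyond $D$ is enough, where earlier constructions needed $d-2r$. In Section 4 we obtain that measurement without an extra basis, by perturbing a linear relation among the bases already present. Section 5 carries out the topological step.

The use of Hermite polynomials to build bases comes from Jaming [J], as developed in [CHST15, CHKST].

## 2. Preliminaries

Write $n_\pm(X)$ for the numbers of positive and negative eigenvalues of $X$. The cone
$$\mathcal C_r=\{X\in\mathbb H_d:\ n_-(X)\le r\}$$
is closed. The following facts are known [Ch, CHST14, CHKST].

**Lemma 3.**

(a) A subspace $W$ is strictly $r$-complete if and only if $W^\perp\cap\mathcal C_r=\{0\}$. Equivalently, every nonzero $X\in W^\perp$ has $n_+(X)\ge r+1$ and $n_-(X)\ge r+1$.

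(b) Strict $r$-completeness of a finite tuple is preserved by small perturbations. It is also preserved by $A_i\mapsto TA_iT^*$ with $T$ invertible.

*Proof.* If $X,Y\succeq0$ and $\operatorname{rank}X\le r$, then the form $Y-X$ is nonnegative on $\ker X$, so $Y-X\in\mathcal C_r$. By the spectral theorem, every element of $\mathcal C_r$ is such a difference. Since $W^\perp=-W^\perp$, this proves (a).

By (a), a tuple is strictly $r$-complete exactly when $\sum_i|\operatorname{tr}(A_iX)|>0$ on the compact set $\{X\in\mathcal C_r:\|X\|=1\}$. This is an open condition. The last assertion follows from Sylvester's law of inertia. ∎

Let $\gamma$ be the standard Gaussian probability measure on $\mathbb R$. Its orthonormal polynomials $\varphi_k$ satisfy
$$\varphi_0=1,\qquad \varphi_k'=\sqrt k\,\varphi_{k-1},\qquad t\varphi_k=\sqrt{k+1}\,\varphi_{k+1}+\sqrt k\,\varphi_{k-1}.\tag{2}$$
Let $e_0,\dots,e_{d-1}$ be the standard basis of $\mathbb C^d$. Define the real matrix $a$ by $ae_k=\sqrt k\,e_{k-1}$, and set
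$$J=a+a^*,\qquad E=e_{d-1}e_{d-1}^*,\qquad L=(a^*)^ra^r,\qquad U_\theta=\operatorname{diag}(e^{ik\theta})_{0\le k<d}.$$
The vector $v(t)=(\varphi_0(t),\dots,\varphi_{d-1}(t))^T$ satisfies
$$v'(t)^T=v(t)^Ta,\qquad v(t+z)^T=v(t)^Te^{za},\qquad \int v(t)v(t)^T\,d\gamma(t)=I.\tag{3}$$

Let $\mathcal P_n$ be the real space of polynomials $\sum_{0\le j,l<n}c_{jl}s^jt^l$ with Hermitian coefficient matrix $(c_{jl})$. It has dimension $n^2$. The map
$$X\longmapsto k_X(s,t)=v(s)^TXv(t)$$
is an isomorphism $\mathbb H_d\to\mathcal P_d$. By (3),
$$\operatorname{tr}(LX)=\operatorname{tr}\bigl(a^rX(a^*)^r\bigr)=\int(\partial_s^r\partial_t^rk_X)(t,t)\,d\gamma(t).\tag{4}$$

## 3. Positivity

**Lemma 4.** Let $X\in\mathcal C_r$ be nonzero, and suppose that $(s-t)^{2r}$ divides $k_X$. Then $\operatorname{tr}(LX)>0$.

*Proof.* By the spectral theorem,
$$X=\sum_{j=1}^{n_+}y_jy_j^*-\sum_{l=1}^qx_lx_l^*,\qquad q\le r,$$
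where the vectors $y_j,x_l$ together are linearly independent. Hence so are the polynomials $g_j=v^Ty_j$ and $f_l=v^Tx_l$. For real $t$ put
$$M_{ik}(t)=(\partial_s^i\partial_t^kk_X)(t,t)=\sum_jg_j^{(i)}(t)\overline{g_j^{(k)}(t)}-\sum_lf_l^{(i)}(t)\overline{f_l^{(k)}(t)}.$$
The divisibility hypothesis gives
$$M_{ik}\equiv0\qquad\text{whenever } i+k<2r.\tag{5}$$
In particular $\sum|g_j|^2=\sum|f_l|^2$ on $\mathbb R$. Since $X\ne0$, it follows that $n_+\ge1$.

Expand the Wronskian along its last column:
$$\operatorname{Wr}(f_1,\dots,f_q,g)=\sum_{i=0}^qw_i\,g^{(i)}.$$
The $w_i$ are polynomials that do not depend on $g$. If $q=0$, then $w_0=1$. This differential operator annihilates every $f_l$, so on $\mathbb R$ we have
$$\sum_{i,k=0}^qw_i\overline{w_k}\,M_{ik}=\sum_{j=1}^{n_+}\bigl|\operatorname{Wr}(f_1,\dots,f_q,g_j)\bigr|^2.\tag{6}$$

The Wronskian of linearly independent polynomials is a nonzero polynomial. So the right side of (6) is positive outside a finite set.

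If $q<r$, the left side vanishes by (5), which is a contradiction. Hence $q=r$, and by (5) the left side equals $|w_r|^2M_{rr}$. Therefore $M_{rr}>0$ outside a finite set, and (4) gives $\operatorname{tr}(LX)>0$. ∎

For $r=1$ the lemma says that, among states with a given position density and current, a pure state is the unique minimizer of kinetic energy. This case is related to the Hoffmann-Ostenhof inequality [HO].

We next approximate the divisibility condition by rank-one measurements. Put
$$S_\theta=\operatorname{span}_{\mathbb R}\{U_\theta v(t)v(t)^TU_\theta^*:\ t\in\mathbb R\},\qquad W_\delta=\sum_{j=0}^{2r-1}S_{j\delta}.$$
By (3), $I\in S_0\subseteq W_\delta$.

**Proposition 5.**

(a) For any $2d-1$ distinct real numbers $t_i$, the matrices $U_\theta v(t_i)v(t_i)^TU_\theta^*$ form a basis of $S_\theta$.

(b) There is $\delta_0>0$ such that for $0<\delta<\delta_0$ we have $\dim W_\delta=D$ and
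$$\operatorname{tr}(LX)>0\qquad\text{for every nonzero }X\in W_\delta^\perp\cap\mathcal C_r.\tag{7}$$
In particular, $W_\delta+\mathbb RL$ is strictly $r$-complete.

*Proof.* On complex polynomials in two variables define
$$(Gk)(z,w)=\int k(t+z,t+w)\,d\gamma(t).$$
The operator $G-\mathrm{id}$ lowers total degree, so $G$ is bijective. It preserves $\mathcal P_d$, and it commutes with multiplication by the difference of the two variables. Hence $X\mapsto F_X:=Gk_X$ is an isomorphism $\mathbb H_d\to\mathcal P_d$, and
$$(z-w)^n\mid F_X\iff(s-t)^n\mid k_X.\tag{8}$$

By (3), $F_X(z,w)=\operatorname{tr}(e^{za}Xe^{wa^*})$. Since $U_\theta aU_\theta^*=e^{-i\theta}a$, we get
$$F_{U_\theta^*XU_\theta}(z,w)=F_X(e^{-i\theta}z,e^{i\theta}w).$$
Now $X\perp S_\theta$ means that $k_{U_\theta^*XU_\theta}(t,t)\equiv0$. By (8) with $n=1$,
$$X\perp S_\theta\iff\ell_\theta\mid F_X,\qquad\text{where }\ \ell_\theta=i(e^{i\theta}z-e^{-i\theta}w)\in\mathcal P_2.\tag{9}$$

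A product of $n$ forms $\ell_\theta$ is Hermitian and has degree exactly $n$ in each variable. So its multiples in $\mathcal P_d$ are exactly its products with elements of $\mathcal P_{d-n}$.

Taking $n=1$ gives $\dim S_\theta=d^2-(d-1)^2=2d-1$. The entries of $v(t)v(t)^T$ have degree at most $2d-2$. By Lagrange interpolation, the matrices in (a) span $S_\theta$. This proves (a).

For every real $\delta$, including $0$, define
$$K_\delta=\Bigl\{X\in\mathbb H_d:\ F_X\in\Bigl(\prod_{j=0}^{2r-1}\ell_{j\delta}\Bigr)\mathcal P_{d-2r}\Bigr\}.$$
This is the image of an injective linear map on $\mathcal P_{d-2r}$ that depends continuously on $\delta$. So $K_\delta$ is a continuous family of subspaces of dimension $(d-2r)^2$.

For $0<\delta<\pi/(2r)$ the forms $\ell_{j\delta}$ are pairwise non-proportional, so (9) gives $W_\delta^\perp=K_\delta$. Hence $\dim W_\delta=d^2-(d-2r)^2=D$.

Suppose that (7) fails along a sequence $\delta_n\downarrow0$. Choose $X_n\in K_{\delta_n}\cap\mathcal C_r$ of norm one with $\operatorname{tr}(LX_n)\le0$. A subsequence converges to some $X\in K_0\cap\mathcal C_r$ of norm one with $\operatorname{tr}(LX)\le0$. By (8), $(s-t)^{2r}$ divides $k_X$. This contradicts Lemma 4.

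The last assertion follows from (7) and Lemma 3(a). ∎

## 4. The constructions

Fix $\delta\in(0,\delta_0)$.

### 4.1. Orthonormal bases

For $0\le j<2r$ and $\lambda\in\{0,1\}$, put
$$A_{j,\lambda}=U_{j\delta}(J+\lambda E)U_{j\delta}^*.$$

**Proposition 6.** Replace $A_{0,0}=J$ by $J+\varepsilon L$, and keep the other $4r-1$ matrices. For all sufficiently small $\varepsilon\ne0$, these $4r$ matrices have simple spectrum, and their eigenbases form a strictly $r$-complete family. Hence $b(d,r)\le4r$.

*Proof.* By (2), the first $d-1$ rows of the equation $(J+\lambda E)x=tx$ force $x=x_0v(t)$. So $J+\lambda E$ has $d$ distinct real eigenvalues $t$, with eigenvectors $v(t)$.

The matrices $J$ and $J+E$ have no common eigenvalue. Indeed, a common eigenvalue $t$ would give $Ev(t)=0$, so the last entry of $v(t)$ would vanish. Reading the rows of $Jv(t)=tv(t)$ from the bottom would then give $v(t)=0$, contrary to $\varphi_0=1$.

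By Proposition 5(a), the eigenprojectors of $A_{j,0}$ and $A_{j,1}$ therefore span $S_{j\delta}$. By Proposition 5(b), the tuple consisting of $L$ and all eigenprojectors of the $A_{j,\lambda}$ is strictly $r$-complete.

Since $J$ has simple spectrum, so does $J+\varepsilon L$ for small $\varepsilon$, and its eigenprojectors tend to those of $J$. By Lemma 3(b), the tuple consisting of $L$ and the eigenprojectors of the modified family is strictly $r$-complete for small $\varepsilon$.

It remains to remove $L$. Since $U_\delta$ commutes with $E$, we have $A_{1,1}-A_{1,0}=E$. Therefore
$$\varepsilon L=(J+\varepsilon L)-A_{0,1}+A_{1,1}-A_{1,0}.$$
Each matrix on the right is a real linear combination of its own eigenprojectors. For $\varepsilon\ne0$, removing $L$ from the tuple thus leaves its span unchanged. ∎

For pure states, $L$ is the matrix $N=\operatorname{diag}(0,1,\dots,d-1)$. The four bases are then the eigenbases of the tridiagonal matrices
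$$J+\varepsilon N,\qquad J+E,\qquad U_\delta JU_\delta^*,\qquad U_\delta JU_\delta^*+E.$$

### 4.2. PhaseLift with $D$ vectors

Choose distinct real numbers $t_0,\dots,t_{2d-1}$ and put $\psi_i=v(t_i)$. The matrices $\psi_i\psi_i^*$ with $1\le i\le2d-1$ form a basis of $S_0$. Using further vectors of the form $U_{j\delta}v(t)$, extend it to a basis $\psi_1\psi_1^*,\dots,\psi_D\psi_D^*$ of $W_\delta$.

**Proposition 7.** Let $B=I+L$ and $\chi_i=B^{-1/2}\psi_i$ for $1\le i\le D$. Then every $X\succeq0$ of rank at most $r$ is the unique minimizer of (1). Hence $p(d,r)\le D$.

*Proof.* The matrix $B$ is positive definite because $L\succeq0$. Let $Y\ne X$ be feasible. Then $Z=B^{-1/2}(Y-X)B^{-1/2}$ is a nonzero element of $W_\delta^\perp\cap\mathcal C_r$. Since $I\in W_\delta$, we have $\operatorname{tr}Z=0$. By (7),
$$\operatorname{tr}Y-\operatorname{tr}X=\operatorname{tr}(BZ)=\operatorname{tr}(LZ)>0.\qquad∎$$

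### 4.3. A rank-one POVM with $D+1$ outcomes

**Proposition 8.** $m_1(d,r)\le D+1$.

*Proof.* We use the $D+1$ vectors $\psi_0,\dots,\psi_D$. By Proposition 5(a), there is a relation
$$\sum_{i=0}^{2d-1}c_i\psi_i\psi_i^*=0$$
in which every $c_i$ is real and nonzero. The vectors $\psi_0,\dots,\psi_{2d-1}$ span $\mathbb C^d$, because $I\in S_0$. So there are vectors $\beta_i$ with $\sum_{i<2d}c_i\psi_i\beta_i^*=L/2$.

Put $\psi_i(\varepsilon)=\psi_i+\varepsilon\beta_i$ for $i<2d$, and $\psi_i(\varepsilon)=\psi_i$ otherwise. For real $\varepsilon\ne0$, the span of the matrices $\psi_i(\varepsilon)\psi_i(\varepsilon)^*$ contains
$$L_\varepsilon:=\frac1\varepsilon\sum_{i<2d}c_i\psi_i(\varepsilon)\psi_i(\varepsilon)^*=L+\varepsilon\sum_{i<2d}c_i\beta_i\beta_i^*.$$
As $\varepsilon\to0$, the tuple formed by these matrices and $L_\varepsilon$ tends to a tuple spanning $W_\delta+\mathbb RL$. By Proposition 5(b) and Lemma 3(b), it is strictly $r$-complete for small $\varepsilon\ne0$. The redundant member $L_\varepsilon$ can be dropped.

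For small $\varepsilon$, the matrix $T=\sum_{i=0}^D\psi_i(\varepsilon)\psi_i(\varepsilon)^*$ is positive definite. The vectors $T^{-1/2}\psi_i(\varepsilon)$ define a POVM, which is strictly $r$-complete by Lemma 3(b). ∎

## 5. The lower bound

**Theorem 9.** Let $K\subseteq\mathbb H_d$ be a real subspace of codimension $m$ in which every nonzero matrix has rank at least $2r+2$. Then $m\ge D+1-2\nu$.

The proof uses integrality of the Chern character of a spinor bundle, a method due to Atiyah and Hirzebruch [AH] and Mayer [Ma].

### 5.1. Standard facts

**Flag manifolds.** Let $\mathcal F_j$ be the manifold of ordered $j$-tuples of mutually orthogonal lines in $\mathbb C^d$. Let $\xi_1,\dots,\xi_j$ be its tautological line bundles. Put $x_i=c_1(\xi_i)$ and $u_i=e^{x_i}-1$. Let $\Lambda_j\subset H^*(\mathcal F_j;\mathbb Q)$ be the image of complex K-theory under the Chern character.

The map $\mathcal F_j\to\mathcal F_{j-1}$ is the projective bundle of $(\xi_1\oplus\dots\oplus\xi_{j-1})^\perp$. The projective bundle theorems in K-theory [At] and in cohomology give the following.

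**(F1)** The classes $1,u_j,\dots,u_j^{d-j}$ form a basis of $\Lambda_j$ over $\Lambda_{j-1}$. They also form a basis of $H^*(\mathcal F_j;\mathbb Q)$ over $H^*(\mathcal F_{j-1};\mathbb Q)$. Consequently $\Lambda_j$ consists of the integer polynomials in $u_1,\dots,u_j$, and
$$\Lambda_j\cap H^*(\mathcal F_{j-1};\mathbb Q)=\Lambda_{j-1}.$$

**(F2)** $H^*(\mathcal F_n;\mathbb Q)=\mathbb Q[[x_1,\dots,x_n]]/\mathcal I$, where $\mathcal I$ is generated by the complete symmetric polynomials
$$h_{d-j+1}(x_1,\dots,x_j)=\sum_{i\le j}\frac{x_i^d}{\prod_{k\le j,\ k\ne i}(x_i-x_k)},\qquad1\le j\le n.$$

The last formula shows that $\prod_{i<j}(x_j-x_i)\cdot\mathcal I\subseteq(x_1^d,\dots,x_n^d)$. In the ring $\mathbb Q[[x]]=\mathbb Q[[u]]$, the quotients $u_i/x_i$ and $(u_j-u_i)/(x_j-x_i)$ are units. Hence
$$\prod_{i<j}(u_j-u_i)\cdot\mathcal I\subseteq(u_1^d,\dots,u_n^d).\tag{10}$$

**Spinor bundles** (see [LM]). Let $\mathcal N$ be an oriented real vector bundle of rank $2s$ or $2s+1$, with total Pontryagin class written formally as $\prod_{l=1}^s(1+y_l^2)$. Let $c$ be an integral class that reduces to $w_2(\mathcal N)$. Then $\mathcal N$ has a spin$^c$ structure with determinant class $c$. Its complex spinor bundle $\Delta$ satisfies
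$$\operatorname{ch}\Delta=2^se^{c/2}\prod_{l=1}^s\cosh(y_l/2).\tag{11}$$
The rational class $\prod\cosh(y_l/2)$ is multiplicative under direct sums and equals $1$ for trivial bundles.

**Two Pfaffians.** Schur's identity states that
$$\prod_{1\le i<j\le2r}\frac{z_j-z_i}{z_j+z_i}=\operatorname{Pf}\Bigl[\frac{z_j-z_i}{z_j+z_i}\Bigr]_{1\le i,j\le2r}.\tag{12}$$
The Mehta–Wang evaluation [MW] states that, for $\beta>0$,
$$\operatorname{Pf}\bigl[(j-i)\Gamma(\beta+i+j)\bigr]_{0\le i,j<2r}=\prod_{k=0}^{r-1}(2k+1)!\;\Gamma(\beta+2k+1).\tag{13}$$
One can also obtain (13) as follows. The $(i,j)$ entry equals $\int_0^\infty\bigl(t^i(t^j)'-t^j(t^i)'\bigr)t^\beta e^{-t}\,dt$. De Bruijn's formula turns the Pfaffian into
$$\frac1{r!}\int_{(0,\infty)^r}\prod_{k<l}(t_k-t_l)^4\prod_kt_k^\beta e^{-t_k}\,dt,$$
which is the Laguerre case of Selberg's integral [Me].

### 5.2. Proof of Theorem 9

Put $n=2r$. Since $d\ge n+1$, the manifold $\mathcal F_{n+1}$ is defined.

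**Step 1: a complementary bundle.** Over $\mathcal F_{n+1}$, let $\mathcal E$ be the bundle of sums $X'+X''$ of Hermitian matrices, where $X'$ has range in $\xi_1\oplus\dots\oplus\xi_n$ and $X''$ has range in $\xi_{n+1}$. It has real rank $n^2+1$, and
$$\mathcal E\cong\mathbb R^{n+1}\oplus\bigoplus_{i<j\le n}(\xi_i\otimes\xi_j^*)_{\mathbb R}.$$
Every matrix in $\mathcal E$ has rank at most $2r+1$. So $\mathcal E$ embeds in the trivial bundle with fibre $\mathbb H_d/K\cong\mathbb R^m$.

Let $\mathcal N$ be a complement. It is orientable and has rank $m-n^2-1$. Its class $w_2(\mathcal N)=w_2(\mathcal E)$ is the reduction modulo $2$ of
$$c=-\sum_{i<j\le n}(x_i+x_j).$$

**Step 2: integrality.** Put $s=\lfloor(m-n^2-1)/2\rfloor$. By (11) and multiplicativity,
$$\operatorname{ch}\Delta=2^s\prod_{i<j\le n}\frac{e^{-(x_i+x_j)/2}}{\cosh\bigl((x_i-x_j)/2\bigr)}=\frac{2^\kappa}{\prod_{i<j\le n}(2+u_i+u_j)},$$
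where
$$\kappa=s+r(2r-1)\le\frac{m-1}2-r.\tag{14}$$
This class lies in $\Lambda_{n+1}$ and is pulled back from $\mathcal F_n$. By (F1), it is congruent modulo $\mathcal I$ to an integer polynomial in $u_1,\dots,u_n$.

Multiply this congruence by $\prod_{i<j\le n}(u_j-u_i)$ and apply (10). We conclude that in the power series
$$2^\kappa\prod_{i<j\le n}\frac{u_j-u_i}{2+u_i+u_j},\tag{15}$$
every monomial whose exponents are all less than $d$ has an integer coefficient.

**Step 3: one coefficient.** Put $q=d-2r\ge1$ and consider the monomial $u_1^qu_2^{q+1}\cdots u_n^{d-1}$.

For $k,l\ge1$, the coefficient of $u^kw^l$ in $(w-u)/(2+u+w)$ is
$$\omega_{kl}=(-1)^{k+l-1}\,2^{-k-l}\,\frac{(l-k)\,(k+l-1)!}{k!\,l!}.$$
Apply (12) with $z_i=1+u_i$. Each term of the Pfaffian is a product of series in disjoint pairs of variables. So the coefficient of our monomial in (15) is $2^\kappa\operatorname{Pf}[\omega_{q+i,q+j}]_{0\le i,j<2r}$.

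By (13) with $\beta=2q$, this coefficient equals $\pm2^{\kappa-\sigma}R$, where
$$\sigma=\sum_{i=0}^{2r-1}(q+i)=\frac D2-r,\qquad R=\frac{\prod_{k=0}^{r-1}(2k+1)!\,(2q+2k)!}{\prod_{i=0}^{2r-1}(q+i)!}.$$

Legendre's formula gives $\operatorname{ord}_2(k!)=k-\alpha(k)$. The arguments of the factorials sum to $\sigma$ in both the numerator and the denominator of $R$. Also $\alpha(2k+1)=\alpha(k)+1$ and $\alpha(2q+2k)=\alpha(q+k)$. Since $q+r=d-r$, we obtain
$$\operatorname{ord}_2R=\sum_{i=0}^{2r-1}\alpha(q+i)-\sum_{k=0}^{r-1}\bigl(\alpha(k)+1+\alpha(q+k)\bigr)=\nu.$$

The coefficient is a nonzero integer, so $\kappa\ge\sigma-\nu$. Together with (14), this gives
$$\frac{m-1}2-r\ \ge\ \frac D2-r-\nu,$$
that is, $m\ge D+1-2\nu$. ∎

## 6. Proofs of the main theorems

*Proof of Theorem 2.* The upper bounds are Propositions 7 and 8, and $m(d,r)\le m_1(d,r)$ is immediate.

If $W$ is strictly $r$-complete, then by Lemma 3(a) every nonzero element of $W^\perp$ has rank at least $2r+2$. Theorem 9 gives $m(d,r)\ge D+1-2\nu$.

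Suppose the vectors $\chi_i$ give unique recovery in (1). Then the matrices $\chi_i\chi_i^*$ together with $I$ are strictly $r$-complete, because a feasible $Y$ with the same trace as $X$ is also a minimizer. Hence $p(d,r)\ge m(d,r)-1\ge D-2\nu$. ∎

*Proof of Theorem 1.* Proposition 6 gives $b(d,r)\le4r$.

The projectors of each basis sum to $I$. So the projectors of $b$ bases span a space of dimension at most $b(d-1)+1$. If $4r-1$ bases suffice, Theorem 2 gives $(4r-1)(d-1)\ge D-2\nu$, that is,
$$d-1\le4r(r-1)+2\nu.\tag{16}$$

For $r=1$, put $k=\alpha(d-1)$. Then $d-1\ge2^k-1>2k-2=2\nu$. So (16) fails for every $d\ge3$.

For $d\ge16r^2$ we have $\log_2d\le\sqrt d$, so $2\nu\le2r\sqrt d\le d/2$. Also $4r(r-1)+1\le d/4$. So (16) fails again. ∎

## 7. Remarks

**Spaces of Hermitian matrices.** Following [CP], let $d_{q,k}$ be the largest dimension of a subspace of $\mathbb H_q$ whose nonzero elements have rank at least $k$. Lemma 3, Proposition 5 and Theorem 9 give, for $q\ge2r+1$,
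$$(q-2r)^2-1\ \le\ d_{q,2r+2}\ \le\ (q-2r)^2-1+2\nu(q,r).$$
In particular $d_{5,4}=8$, where [CP] obtained $7\le d_{5,4}\le8$.

As a check on Theorem 9, take $d=2r+2$. Then $R=r+1$, and the theorem gives $\dim K\le2\operatorname{ord}_2(d)+1$. This is exactly the sharp bound of Adams, Lax and Phillips [ALP] for spaces of invertible Hermitian matrices.

**What is not settled.** When $\nu>0$, Theorem 2 leaves a gap of $2\nu$. Theorem 1 leaves $b(d,r)$ open for some $d<16r^2$ when $r\ge2$. The admissible sizes of $\delta$ and $\varepsilon$ come from compactness, and we do not estimate them. In particular, we make no claim of noise stability that is uniform in $d$.
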